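\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Int}{\operatorname{int}}
\begin{document}
\title[The Runge problem on singular Stein spaces]{The Runge problem on Stein spaces with isolated weighted homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $K$ be a compact subset of a Stein space and let $L$ be a compact neighborhood of $K$. We prove that if the holomorphic hull of $K$ contains an irreducible isolated weighted homogeneous singular point, then the hull of $L$ contains a full neighborhood of that point. We deduce that the Runge theorem of Docquier and Grauert, for continuous families of Stein open sets, remains valid when the family crosses such points. This answers the Runge problem for these singularities, in every dimension, and in particular for the cone over any connected projective manifold.
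\end{abstract}

\maketitle

\section{Introduction}

\noindent The starting point of this paper is the work of Forn\ae ss, \O vrelid and Vassiliadou \cite{FOV} and of \O vrelid and Vassiliadou \cite{OV}. They solve $\overline\partial u=f$ on singular spaces, at the price of a power of the distance to the singular set. Such a loss is typical of analysis on singular spaces, and it leaves open whether the classical theorems on Stein manifolds hold \emph{at} a singular point. Section 4 of the problem list of Buzzard, Forn\ae ss, Gavosto and Krantz \cite{BFGK} records three questions of this kind: the Levi problem, the Runge problem and the union problem (see \cite{FN} and \cite{C} for background). We are concerned with the second. For a variety $X$ with an isolated singular point $p$, it is posed there in two forms.

\medskip
\noindent {\bf Problem 4.2.1 in \cite{BFGK}.} If a continuously increasing family $\Omega_t$ of Stein open subsets of $X$ crosses $p$, is $\Omega_s$ Runge in $\Omega_t$ for all $s<t$?

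\medskip
\noindent {\bf Problem 4.2.2 in \cite{BFGK}.} If $p$ lies in the hull of a compact set $K\subset X\setminus\{p\}$, does the hull of every neighborhood of $K$ in $X$ contain a neighborhood of $p$?

\medskip
\noindent At a regular point the answers are given by the theorems of Docquier--Grauert \cite{DG} and Cartan--Thullen \cite{CT}: one moves the hull with holomorphic vector fields. At an isolated singular point all holomorphic vector fields vanish. They only produce a horn around the hull, whose width is a power of the distance to $p$. One cannot fall back on analytic discs through $p$ either, since a hull need not contain any analytic disc \cite{St}, \cite{W}.

\medskip
\noindent All complex spaces below are reduced and countable at infinity. We write $\|f\|_E=\sup_E|f|$. If $K$ is a compact subset of an open set $\Omega\subset X$, its hull in $\Omega$ is
$$\widehat K_\Omega=\{x\in\Omega:\ |f(x)|\le \|f\|_K\ \text{for all } f\in\OO(\Omega)\},$$
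and $\widehat K=\widehat K_X$. For compact sets, $K\Subset L$ means that $K\subset \Int L$, the interior being taken in $X$.

\medskip
\noindent We call $p\in X$ a \emph{conical point} if $(X,p)$ is an irreducible isolated weighted homogeneous singularity. Explicitly, $(X,p)\cong(V,0)$, where $V\subset\C^N$ is an irreducible algebraic variety of dimension $n\ge1$, the set $V\setminus\{0\}$ is smooth, and $V$ is invariant under an action
\begin{equation}\label{eq:action}
\lambda\cdot z=(\lambda^{w_1}z_1,\dots,\lambda^{w_N}z_N),\qquad \lambda\in\C,
\end{equation}
with positive integer weights $w_i$. Examples are the vertex of the cone over any connected projective manifold, and all isolated weighted homogeneous complete intersection singularities of dimension at least two. The singularity need not be rational, or even normal. Our main result is the following.

\begin{theorem}\label{thm:hull}
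Let $X$ be a Stein space and let $K\Subset L$ be compact subsets of $X$. If $p\in\widehat K$ is a regular or a conical point of $X$, then $\widehat L$ contains a neighborhood of $p$ in $X$.
\end{theorem}

\noindent Nothing is assumed about $K$, or about the other singular points of $X$.

\medskip
\noindent As in \cite{DG}, we allow a family of open sets to acquire new components. Thus an increasing family $(\Omega_t)_{0\le t\le1}$ of open sets will be called \emph{continuous} if

\smallskip
\noindent (C1) for $t>0$, the set $\bigcup_{s<t}\Omega_s$ is a union of connected components of $\Omega_t$;

\smallskip
\noindent (C2) for $t<1$, the set $\Omega_t$ is a union of connected components of $I_t:=\Int\bigcap_{s>t}\Omega_s$.

\smallskip
\noindent From Theorem \ref{thm:hull} we obtain the Runge theorem for such families.

\begin{theorem}\label{thm:runge}
Let $(\Omega_t)_{0\le t\le 1}$ be a continuous family of Stein open subsets of a complex space. Assume that every singular point in $\Omega_1\setminus\Omega_0$ is conical. Then $\Omega_s$ is Runge in $\Omega_t$ whenever $0\le s<t\le1$; that is, $\OO(\Omega_t)$ is dense in $\OO(\Omega_s)$.
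\end{theorem}

\noindent Other parts of the theory of Cartan and Thullen follow as well. Fix a metric defining the topology of $X$, and let $E(\varepsilon)$ denote the closed $\varepsilon$-neighborhood of a set $E$.

\begin{corollary}\label{cor}
Let $X$ be a Stein space all of whose singular points are conical.

\smallskip
\noindent {\rm(a)} The interior of every $\OO(X)$-convex compact set is Stein and Runge in $X$.

\smallskip
\noindent {\rm(b)} For every family $\mathcal F\subset\OO(X)$, the largest open set on which $\mathcal F$ is locally uniformly bounded is Stein and Runge in $X$.

\smallskip
\noindent {\rm(c)} Let $Q\subset X$ be compact, and let $\varepsilon>0$ be such that $Q(\varepsilon)$ is compact. Then there is a $\delta>0$ such that, for every non-empty compact $K\subset Q$, the hull of $K(\varepsilon)$ contains the $\delta$-neighborhood of $\widehat K$.
\end{corollary}

\noindent The closest earlier work concerns the two companion problems. For isolated singularities the Levi problem was solved by Andreotti and Narasimhan \cite{AN}, and for unbranched Riemann domains by Col\c toiu and Diederich \cite{CD}. Kusakabe and Ohsawa \cite{KO} recently gave a counterexample with non-isolated singularities. The $L^2$ method of Forn\ae ss and Narasimhan \cite{FN} controls a domain at its regular boundary points, but Grauert's example \cite{Gr} shows that pseudoconvexity at these points does not make a domain Stein, even if there is only one singular point. On the union problem see \cite{CTi}. When $K$ bounds an analytic disc through $p$, Theorem \ref{thm:hull} is close in spirit to Gabrielov's convergence theorem \cite{Ga}. We know of no earlier answer to either form of the Runge problem for general cones. Irreducibility cannot be dropped from our theorems. We do not settle the case of irreducible isolated singularities that are not weighted homogeneous.

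\medskip
\noindent The proof of Theorem \ref{thm:hull} compares two estimates. Consider plurisubharmonic functions $v$ with $v=-1$ at distance at most $e^{-T}$ from $p$ and $-\eta\le v\le0$ on a fixed neighborhood of $K$. Since the horn has polynomial width, a determinant argument forces $\eta\ge cT^{-n}$. On the other hand, if $\widehat L$ is not a neighborhood of $p$, we construct such functions with $\eta\le\exp(-c\log^2T)$ for arbitrarily large $T$. The determinants we use are a variant of those in the theory of transfinite diameter (Fekete, Leja, Zahariuta \cite{Z}; see also Berman and Boucksom \cite{BB}).

\medskip
\noindent Section 2 collects known results and describes what can be done with vector fields. Section 3 contains the determinant argument. Theorem \ref{thm:hull} is proved in Section 4 and Theorem \ref{thm:runge} in Section 5. In Section 6 we prove Corollary \ref{cor} and discuss the hypotheses. The appendix supplies an approximation lemma used in Section 3.

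\section{Preliminaries}

\subsection{Known results} We shall use the following three theorems. In the first two, $K$ is a compact subset of a Stein space $X$.

\medskip
\noindent {\bf The Oka--Weil theorem} (see \cite{GuR}). Every function holomorphic near $\widehat K$ is a uniform limit on $\widehat K$ of functions in $\OO(X)$. The following consequences are immediate.

\smallskip
\noindent (H1) A subset of $\widehat K$ that is open and closed in $\widehat K$ and does not meet $K$ is empty.

\smallskip
\noindent (H2) If $\Omega$ is open and $\widehat K\subset\Omega$, then $\widehat K_\Omega=\widehat K$.

\smallskip
\noindent (H3) If $\Omega$ is open and $\widehat K\subset\Omega$ for every compact $K\subset\Omega$, then $\Omega$ is Stein and Runge in $X$.

\medskip
\noindent {\bf Rossi's local maximum principle} \cite{Ro}. If $U\subset X$ is open and $\overline U\cap K=\emptyset$, then $|f(x)|\le\|f\|_{\widehat K\cap\partial U}$ for all $x\in\widehat K\cap U$ and all $f\in\OO(X)$.

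\medskip
\noindent {\bf Sadullaev's inequality} \cite{Sa}. Let $V\subset\C^N$ be an irreducible algebraic variety. Let $E,Q\subset V$ be compact, and assume that $E$ has non-empty interior in $V$. Then there is a constant $C$ such that $\|P\|_Q\le C^{k}\|P\|_E$ for every $k$ and every polynomial $P$ of degree at most $k$.

\subsection{Regular points} The next lemma is the classical argument of Cartan and Thullen. In Section 5 it will matter that $U$ does not depend on $\Omega$.

\begin{lemma}\label{lem:reg}
Let $K\Subset L$ be compact subsets of a Stein space $X$ and let $x$ be a regular point of $X$. Then $x$ has a neighborhood $U$ with the following property. If $\Omega\supset L$ is a Stein open subset of $X$ and $x\in\widehat K_\Omega$, then $U\subset\widehat L_\Omega$.
\end{lemma}

\noindent{\it Proof:} By Cartan's Theorem A there are holomorphic vector fields $\xi_1,\dots,\xi_n$ on $X$ whose values at $x$ form a basis of $T_xX$. For $\zeta\in\C^n$ put $\xi_\zeta=\sum\zeta_i\xi_i$, and let $\Phi(\cdot,\zeta)$ be the time-one flow of $\xi_\zeta$. The map $\Phi$ is defined and holomorphic near $X\times\{0\}$; for flows on singular spaces see \cite{Ka}. Choose $\varepsilon>0$ so that, for $|\zeta|\le\varepsilon$, the map $\Phi(\cdot,\zeta)$ is defined on $K\cup\{x\}$ and sends $K$ into $L$. Then $U=\{\Phi(x,\zeta):|\zeta|<\varepsilon\}$ is a neighborhood of $x$.

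\smallskip
\noindent Let $\Omega$ be as in the statement and let $f\in\OO(\Omega)$. Cauchy's estimates along the flow give
$$|\xi_\zeta^kf|\le k!\,(|\zeta|/\varepsilon)^k\,\|f\|_L$$
on $K$, and hence at $x$. So $\sum_k(\xi_\zeta^kf)(x)/k!$ is a holomorphic function of $\zeta$ in the ball $|\zeta|<\varepsilon$. It agrees with $f(\Phi(x,\zeta))$ near $0$, and therefore on the component $G$ of $\{|\zeta|<\varepsilon:\Phi(x,\zeta)\in\Omega\}$ that contains $0$. Thus
$$|f(\Phi(x,\zeta))|\le(1-|\zeta|/\varepsilon)^{-1}\|f\|_L,\qquad\zeta\in G.$$
Applying this to the powers of $f$, we find that $\Phi(x,G)\subset\widehat L_\Omega$. Since $\widehat L_\Omega$ is a compact subset of $\Omega$, the set $G$ is closed in the ball. Hence it is the whole ball. $\square$

\subsection{Vector fields at a conical point}\label{sub:model} Let $V\subset\C^N$ be as in the definition of a conical point. For compact subsets of $V$, the hull in $V$ is the polynomial hull. Set
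$$\rho(z)=\max_i|z_i|^{1/w_i},\qquad \Delta=\{z\in\C^N:\rho(z)\le1\},\qquad V_r=V\cap\{\rho\le r\}.$$
Then $\rho(\lambda\cdot z)=|\lambda|\rho(z)$, the set $\Delta$ is the closed unit polydisc, and each $V_r$ is polynomially convex. The word \emph{degree} refers to the ordinary degree, and \emph{weight} to the grading defined by \eqref{eq:action}.

\medskip
\noindent The polynomial vector fields on $\C^N$ that preserve the ideal of $V$ form a graded module, and they span the tangent space at every regular point of $V$. We can therefore choose finitely many of them, $\xi_1,\dots,\xi_\mu$, that span $T_yV$ at each point $y$ of the compact set $S=V\cap\{\rho=1\}$ and are homogeneous: $\xi_i$ raises weights by an integer $d_i$. After replacing each $\xi_i$ by $z_1^a\xi_i,\dots,z_N^a\xi_i$ with $a$ large, we may assume that $1\le d_i\le d$ for some $d$.

\medskip
\noindent From now on $\Phi(z,\zeta)$, $\zeta\in\C^\mu$, denotes the time-one flow of $\sum\zeta_i\xi_i$ in $\C^N$. It preserves $V$. Fix $\varepsilon_0>0$ so that $\Phi$ is holomorphic near $\Delta\times\{|\zeta|\le\varepsilon_0\}$ and $\rho\circ\Phi\le2$ on this set. Homogeneity gives
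\begin{equation}\label{eq:scale}
\Phi(r\cdot z,\zeta)=r\cdot\Phi\big(z,(r^{d_1}\zeta_1,\dots,r^{d_\mu}\zeta_\mu)\big),\qquad 0<r\le1,
\end{equation}
and consequently
\begin{equation}\label{eq:double}
\rho(\Phi(z,\zeta))\le2\rho(z)\qquad\text{for } z\in\Delta,\ |\zeta|\le\varepsilon_0 .
\end{equation}
For $x\in V_1$, $E\subset V_1$ and $0<\varepsilon\le\varepsilon_0/2$ we put
$$D_\varepsilon(x)=\{\Phi(x,\zeta):|\zeta|\le\varepsilon\},\qquad D_\varepsilon(E)=\bigcup_{x\in E}D_\varepsilon(x).$$
The set $D_\varepsilon(\widehat K)$ is the horn mentioned in the introduction.

\begin{lemma}\label{lem:horn}
Let $K\subset V_1\setminus\{0\}$ be compact, with $0\in\widehat K$.

\smallskip
\noindent {\rm(i)} The set $D_\varepsilon(\widehat K)$ is contained in the hull of $D_\varepsilon(K)$.

\smallskip
\noindent {\rm(ii)} The hull $\widehat K$ meets $\{\rho=r\}$ whenever $0<r<\min_K\rho$.
\end{lemma}

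\noindent{\it Proof:} If $P$ is a polynomial, then $P(\Phi(\cdot,\zeta))$ is a uniform limit of polynomials on $\Delta$. Its modulus on $\widehat K$ is therefore bounded by its maximum on $K$, which gives (i). If (ii) failed, the set $\widehat K\cap\{\rho<r\}$ would contradict (H1). $\square$

\begin{lemma}\label{lem:BW}
For every $\varepsilon\in(0,\varepsilon_0/2]$ there is a constant $A\ge1$ such that
$$\|P\|_{V_1}\le\big(2/\rho(x)\big)^{Ak}\,\|P\|_{D_\varepsilon(x)}$$
for all $x\in V_1\setminus\{0\}$, all $k$, and all polynomials $P$ of degree at most $k$.
\end{lemma}

\noindent{\it Proof:} We may assume that $P$ does not vanish identically on $V$. For $y\in S$ and $0<\sigma\le\varepsilon_0$ put $M_y(\sigma)=\max_{|\zeta|\le\sigma}|P(\Phi(y,\zeta))|$.

\smallskip
\noindent Let $y_0\in S$. The map $(y,\zeta)\mapsto(y,\Phi(y,\zeta))$, from $V\times\C^\mu$ to $V\times V$, is a submersion at $(y_0,0)$. Hence a fixed compact neighborhood of $y_0$ in $V$ lies in $D_{\varepsilon_0/2}(y)$ for all $y\in S$ near $y_0$. By Sadullaev's inequality and the compactness of $S$, there is a $C\ge1$, independent of $P$, $k$ and $y$, with
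$$M_y(\varepsilon_0)\le\|P\|_{V_2}\le C^kM_y(\varepsilon_0/2).$$
By the three circles theorem $\log M_y(\sigma)$ is a convex function of $\log\sigma$. It follows that $M_y(2\sigma)\le C^kM_y(\sigma)$ for all $\sigma\le\varepsilon_0/2$. Iterating, we obtain
\begin{equation}\label{eq:small}
\|P\|_{V_1}\le C^{k(1+\log_2(\varepsilon_0/\sigma))}M_y(\sigma),\qquad 0<\sigma\le\varepsilon_0/2.
\end{equation}
Now write $x=r\cdot y$ with $r=\rho(x)$ and $y\in S$. Apply \eqref{eq:small} to the polynomial $P(r\cdot z)$, with $\sigma=\varepsilon r^d$. By \eqref{eq:scale} we have $r\cdot D_\sigma(y)\subset D_\varepsilon(x)$, so
$$\|P\|_{V_r}\le C^{k(1+\log_2(\varepsilon_0/(\varepsilon r^d)))}\,\|P\|_{D_\varepsilon(x)}.$$
Finally, $\lambda\mapsto P(\lambda\cdot z)$ is a polynomial of degree at most $k\max w_i$. Hence $\|P\|_{V_1}\le r^{-k\max w_i}\|P\|_{V_r}$, and the lemma follows. $\square$

\section{An estimate for plurisubharmonic functions near a hull}

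\noindent The result of this section does not use homogeneity. It says that a negative plurisubharmonic function which is at most $-1$ on a not too small part of the hull of $K$ cannot be very close to $0$ on all of $K$.

\begin{proposition}\label{prop:det}
Let $V\subset\C^N$ be an irreducible algebraic variety of dimension $n\ge1$, and let $K\Subset L$ be compact subsets of its regular part. There is a constant $c>0$ with the following property. Let $D\subset\widehat K$ be a non-empty compact set, and let $\tau\ge1$ be such that
\begin{equation}\label{eq:tau}
\|P\|_L\le e^{\tau k}\|P\|_D\quad\text{for all $k$ and all polynomials $P$ of degree at most $k$.}
\end{equation}
Let $v$ be a continuous plurisubharmonic function on a neighborhood of $\widehat L$ in $\C^N$, with $v\le0$ on $L$ and $v\le-1$ on $D$. Then
$$\min_Kv<-c\,\tau^{-n}.$$
\end{proposition}

\noindent For $m\ge1$ set
$$\delta_m=\sup\big|\det\big(f_i(x_j)\big)_{1\le i,j\le m}\big|,$$
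the supremum being taken over all polynomials $f_i$ with $\|f_i\|_L\le1$ and all points $x_j\in K$. The determinant is a polynomial in each $x_j$. Therefore \emph{the supremum does not change if the $x_j$ are allowed to range over $\widehat K$.}

\begin{lemma}\label{lem:decay}
There is an $a>0$, depending only on $V$, $K$ and $L$, such that $\delta_m\le\exp(-a\,m^{1+1/n})$ for all large $m$.
\end{lemma}

\noindent{\it Proof:} Choose $B$ closed coordinate polydiscs of radius $1$ in $L$, such that the concentric polydiscs of radius $1/2$ cover $K$. Split $K$ into disjoint sets $K_1,\dots,K_B$, with $K_b$ contained in the $b$-th smaller polydisc. For $\nu=(b,\alpha)$, where $\alpha$ is a multi-index, put $|\nu|=|\alpha|$. Let $e_\nu$ be the function on $K$ that equals the $\alpha$-th monomial in the $b$-th coordinates on $K_b$, and vanishes elsewhere. Then $|e_\nu|\le2^{-|\nu|}$. If $\|f\|_L\le1$, Taylor expansion gives $f=\sum_\nu c_\nu(f)e_\nu$ on $K$, with $|c_\nu(f)|\le1$. The Cauchy--Binet formula and Hadamard's inequality yield
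$$\delta_m\le m^m\sum_J\ \prod_{\nu\in J}2^{-|\nu|},$$
where $J$ runs over all sets of $m$ distinct indices.

\smallskip
\noindent Let $m\ge2B$ and put $R=(m/(2B))^{1/n}-1$. At most $B(R+1)^n=m/2$ indices satisfy $|\nu|\le R$. Hence $\sum_{\nu\in J}|\nu|\ge mR/2$ for each $J$, and
$$\delta_m\le m^m\,2^{-mR/4}\prod_\nu\big(1+2^{-|\nu|/2}\big).$$
The product converges, and the lemma follows. $\square$

\medskip
\noindent{\it Proof of Proposition \ref{prop:det}:} Let $q(\ell)$ be the dimension of the space of restrictions to $V$ of polynomials of degree at most $\ell$. There are constants $c_1,c_2>0$ with $c_1\ell^n\le q(\ell)\le c_2\ell^n$ for $\ell\ge1$. Put
$$\beta=a/4,\qquad c=\min\Big\{\frac16,\ \frac{c_1}{15}\Big(\frac\beta2\Big)^n\Big\},\qquad\eta=c\,\tau^{-n}.$$
We assume that $v\ge-\eta$ on $K$, and show that $\delta_m$ then decays more slowly than Lemma \ref{lem:decay} allows. The data $D$, $\tau$, $v$ remain fixed, and ``large $m$'' may depend on them.

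\smallskip
\noindent By \eqref{eq:tau}, a polynomial that vanishes on $D$ vanishes on $L$, and hence on $V$. So the restrictions to $D$ of the polynomials of degree at most $\ell$ also form a space of dimension $q(\ell)$. As $D\subset\widehat K$ and $q(\ell)\to\infty$, we have $\delta_m>0$ for every $m$.

\smallskip
\noindent By Lemma \ref{lem:brem} in the appendix, there are an integer $k_0\ge1$ and polynomials $g_1,\dots,g_s$ with
\begin{equation}\label{eq:approx}
v-2\eta\le\frac1{k_0}\log\max_i|g_i|\le v\qquad\text{on }\widehat L.
\end{equation}
Given $m$, let $\ell$ be the integer part of $\beta m^{1/n}/\tau$, let $q=q(\ell)$, and let $k$ be the least multiple of $k_0$ with $k\ge4\tau\ell$. For large $m$ we have
\begin{equation}\label{eq:param}
\tau\ell\le\beta m^{1/n},\qquad k\le5\beta m^{1/n},\qquad 15\eta m\le c_1\Big(\frac{\beta}{2\tau}\Big)^nm\le q\le c_2\beta^nm .
\end{equation}
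Choose polynomials $f_1,\dots,f_m$ with $\|f_i\|_L\le1$ and points $x_1,\dots,x_m\in K$, such that the matrix $F=(f_i(x_j))$ satisfies $|\det F|\ge\delta_m/2$.

\medskip
\noindent {\bf Step 1: A multiplier that is small on $D$.} There is a polynomial $g$ with
\begin{equation}\label{eq:g}
\|g\|_L\le1,\qquad\|g\|_D\le e^{-k},\qquad|g(x_j)|\ge\frac{e^{-3\eta k}}{sm}\quad(1\le j\le m).
\end{equation}
Indeed, let $g=s^{-1}\sum_i\theta_ig_i^{k/k_0}$, where the $\theta_i$ are chosen independently and uniformly in the unit disc. The first two inequalities always hold, by \eqref{eq:approx}. For a given $j$, \eqref{eq:approx} provides an index $i$ with $|g_i(x_j)|^{k/k_0}\ge e^{-3\eta k}$. When the other coefficients are fixed, the third inequality can fail at $x_j$ only for $\theta_i$ in a disc of radius $1/m$. So it fails for some $j$ with probability at most $m\cdot m^{-2}<1$.

\medskip
\noindent {\bf Step 2: Interpolation on $D$.} Choose $y_1,\dots,y_q\in D$ that maximize the modulus of the evaluation determinant of a basis of the polynomials of degree at most $\ell$ on $D$. By Cramer's rule there are polynomials $p_1,\dots,p_q$ of degree at most $\ell$ such that $(p_i(y_b))$ is the identity matrix and $\|p_i\|_D\le1$. By \eqref{eq:tau},
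\begin{equation}\label{eq:p}
\|p_i\|_L\le e^{\tau\ell}.
\end{equation}

\medskip
\noindent {\bf Step 3: The enlarged determinant.} Evaluate the $m+q$ polynomials $gf_1,\dots,gf_m$, $p_1,\dots,p_q$ at the $m+q$ points $x_1,\dots,x_m,y_1,\dots,y_q$ of $\widehat K$. The resulting matrix is
$$M=\begin{pmatrix}FG&F'G'\\ H&I\end{pmatrix},$$
where $F'=(f_i(y_b))$, $H=(p_i(x_j))$, and $G$, $G'$ are the diagonal matrices with entries $g(x_j)$ and $g(y_b)$ respectively. By \eqref{eq:g} and \eqref{eq:p},
$$\delta_{m+q}\ge e^{-\tau\ell q}\,|\det M|.$$
Moreover,
$$\det M=\det F\cdot\det G\cdot\det(I-E),\qquad E=HG^{-1}F^{-1}F'G'.$$
Each entry of $F^{-1}F'$ is a quotient whose denominator is $\det F$, and whose numerator is the same determinant with one $x_j$ replaced by one $y_b$. Since $y_b\in\widehat K$, this entry has modulus at most $2$. Using $3\eta\le1/2$ and $k\ge4\tau\ell$, we see that each entry of $E$ has modulus at most
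$$m\cdot e^{\tau\ell}\cdot sm\,e^{3\eta k}\cdot2\cdot e^{-k}\le2sm^2e^{-\tau\ell}.$$
This tends to $0$ faster than any power of $1/m$, while the size $q$ of $E$ is $O(m)$. Hence $|\det(I-E)|\ge1/2$ for large $m$, and
$$\delta_{m+q}\ge\tfrac14\,(sm)^{-m}\,e^{-3\eta km}\,e^{-\tau\ell q}\,\delta_m .$$
By \eqref{eq:param}, each of the three numbers $\log4+m\log(sm)$, $3\eta km$ and $\tau\ell q$ is at most $\beta qm^{1/n}$ for large $m$. Since $qm^{1/n}\le(m+q)^{1+1/n}-m^{1+1/n}$, we arrive at
$$\delta_{m+q}\exp\big(3\beta(m+q)^{1+1/n}\big)\ge\delta_m\exp\big(3\beta m^{1+1/n}\big)>0 .$$
This holds for every large $m$, with $q\ge1$ depending on $m$. So the sequence $\delta_m\exp(3\beta m^{1+1/n})$ does not tend to $0$. As $3\beta<a$, this contradicts Lemma \ref{lem:decay}. $\square$

\section{Proof of Theorem 1.1}

\noindent Regular points are covered by Lemma \ref{lem:reg}, and there is nothing to prove if $p\in K$. Let $p\in\widehat K\setminus K$ be a conical point. We treat the model $V$ in Part A and a general Stein space in Part B.

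\medskip
\noindent {\bf Part A:} Suppose that $X=V$ and $p=0$. We use the notation of Section \ref{sub:model}. After shrinking $L$ and applying a dilation \eqref{eq:action}, we may assume that $L\subset V\cap\{0<\rho<1\}$. Choose a compact set $K''$ with $K\Subset K''\Subset L$. Then choose $0<\varepsilon\le\min\{\varepsilon_0/2,1/4\}$ so small that $K':=D_\varepsilon(K)\Subset K''$ and
\begin{equation}\label{eq:room}
\lambda\cdot y\in L\qquad\text{for all } y\in D_\varepsilon(K'')\text{ and }|\lambda-1|\le\varepsilon.
\end{equation}
Let $A$ be the constant of Lemma \ref{lem:BW}, and put
$$\Lambda=2A+1,\qquad C_0=\log(4/\varepsilon).$$
We assume that \emph{$\widehat L$ is not a neighborhood of $0$ in $V$} and derive a contradiction. This assumption is used only in the following lemma.

\begin{lemma}\label{lem:onescale}
For every $t\ge3$ there is a continuous plurisubharmonic function $\psi$ on a neighborhood of $\Delta$ such that

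\smallskip
\noindent {\rm(i)} $\psi\le0$ on $K''$,

\smallskip
\noindent {\rm(ii)} $\psi\ge-C_0/t$ on $V\cap\{e^{-t}\le\rho\le1\}$,

\smallskip
\noindent {\rm(iii)} $\psi=-1$ on $V\cap\{\rho\le e^{-\Lambda t}\}$.
\end{lemma}

\noindent{\it Proof:} Put $r=e^{-2At}$. Since $V_r\not\subset\widehat L$, there is a polynomial $h$ with $\|h\|_L\le1<\|h\|_{V_r}$. Multiplying a high power of $h$ by a constant in $(0,1]$, we get a polynomial $f$ with
\begin{equation}\label{eq:f}
\|f\|_L\le1,\qquad\|f\|_{V_r}=2.
\end{equation}
As $0\in\widehat K$, we also have $|f(0)|\le1$. Expand $f$ along the orbits around $\lambda=1$:
$$f(\lambda\cdot z)=f(z)+\sum_{k\ge1}a_k(z)(\lambda-1)^k .$$
The sum is finite and the $a_k$ are polynomials. Near $\Delta$ define
$$W(z)=\max_{k\ge1}\ \max_{|\zeta|\le\varepsilon}\ \big|\tfrac12a_k(\Phi(z,\zeta))\big|^{1/k},\qquad\psi=\max\Big\{-1,\ \frac1t\log(\varepsilon W)\Big\}.$$
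The function $\psi$ is continuous and is a supremum of plurisubharmonic functions, so it is plurisubharmonic.

\smallskip
\noindent If $y\in D_\varepsilon(K'')$, then \eqref{eq:room}, \eqref{eq:f} and Cauchy's estimates give $|a_k(y)|\le\varepsilon^{-k}$. Hence $W\le1/\varepsilon$ on $K''$, which proves (i).

\smallskip
\noindent For (ii) it suffices to show that $W(x)>1/4$ when $x\in V$ and $e^{-t}\le\rho(x)\le1$. Suppose that $W(x)\le1/4$. Then for $y\in D_\varepsilon(x)$ and $|\lambda|=1$,
$$|f(\lambda\cdot y)-f(y)|\le\sum_{k\ge1}2\cdot4^{-k}\,2^k=2 .$$
Write $f=f(0)+\sum_{j\ge1}f_j$, with $f_j$ homogeneous of weight $j$. Since $f_j(y)$ is the coefficient of $\lambda^j$ in $f(\lambda\cdot y)-f(y)$, we get $\|f_j\|_{D_\varepsilon(x)}\le2$. The degree of $f_j$ is at most $j$, so Lemma \ref{lem:BW} gives
$$\|f_j\|_{V_r}=r^j\|f_j\|_{V_1}\le2\,r^j(2e^t)^{Aj}=2\,(2e^{-t})^{Aj}\le2\cdot4^{-j}.$$
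Therefore $\|f\|_{V_r}\le1+2/3$, which contradicts \eqref{eq:f}.

\smallskip
\noindent Finally, let $x\in V$ with $0<\rho(x)\le e^{-\Lambda t}=re^{-t}$, and put $R=e^t/4>1$. If $y\in D_\varepsilon(x)$ and $|\lambda-1|\le R$, then $\rho(\lambda\cdot y)\le2R\cdot2\rho(x)\le r$ by \eqref{eq:double}. By \eqref{eq:f} and Cauchy's estimates, $|a_k(y)|\le2R^{-k}$. Hence $\varepsilon W(x)\le4\varepsilon e^{-t}\le e^{-t}$, and $\psi(x)=-1$. By continuity this also holds at $x=0$, and (iii) is proved. $\square$

\medskip
\noindent We now patch these functions over a geometric sequence of scales, so that the small factors in (ii) multiply. Fix $t_0\ge\max\{3,2C_0\}$ with $e^{-t_0}<\min_{K''}\rho$. Put $t_j=\Lambda^jt_0$, let $\psi_j$ be the function of Lemma \ref{lem:onescale} for $t=t_j$, and set
\begin{equation}\label{eq:eta}
\eta_j=\prod_{i=0}^j\frac{2C_0}{t_i}\le\Lambda^{-j(j+1)/2}.
\end{equation}

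\begin{claim}\label{claim:patch}
For every $j\ge0$ there is a continuous plurisubharmonic function $v_j$ on a neighborhood of $V_1$ in $\C^N$ such that $-\eta_j\le v_j\le0$ on $K''$ and $v_j=-1$ on $V\cap\{\rho\le e^{-t_{j+1}}\}$.
\end{claim}

\noindent{\it Proof of Claim:} Take $v_0=\psi_0$. Suppose that $v_{j-1}$ has been constructed, and put $u=(2C_0/t_j)\,v_{j-1}$. On $V\cap\{\rho=e^{-t_j}\}$ we have
$$u=-2C_0/t_j<-C_0/t_j\le\psi_j .$$
Take an open neighborhood of $V_1$ on which $u$ and $\psi_j$ are both defined. Remove from it the relatively closed set $\{\rho=e^{-t_j},\ u\ge\psi_j\}$, which does not meet $V_1$. On the remaining open set define
$$v_j=\begin{cases}\max\{\psi_j,u\}&\text{where }\rho\ge e^{-t_j},\\ \psi_j&\text{where }\rho\le e^{-t_j}.\end{cases}$$
Near each point with $\rho=e^{-t_j}$ we have $v_j=\psi_j$. So $v_j$ is continuous and plurisubharmonic. On $K''$ the first formula applies, and gives $-\eta_j\le u\le v_j\le0$. On $V\cap\{\rho\le e^{-t_{j+1}}\}$ the second formula applies, and gives $v_j=-1$. $\square$

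\medskip
\noindent By Lemma \ref{lem:horn}(ii) there is a point $x_j\in\widehat K$ with $\rho(x_j)=\frac12e^{-t_{j+1}}$. Put $D=D_\varepsilon(x_j)$. By Lemma \ref{lem:horn}(i), $D$ lies in the hull of $K'$. By \eqref{eq:double} we have $\rho\le e^{-t_{j+1}}$ on $D$, so $v_j=-1$ there. By Lemma \ref{lem:BW}, inequality \eqref{eq:tau} holds with $K''$ in place of $L$ and with $\tau=A(t_{j+1}+\log4)$.

\smallskip
\noindent We apply Proposition \ref{prop:det} to the pair $K'\Subset K''$ and the function $v_j$. Its constant $c$ does not depend on $j$. Together with \eqref{eq:eta} it gives
$$\Lambda^{-j(j+1)/2}\ \ge\ \eta_j\ >\ c\,A^{-n}\big(\Lambda^{j+1}t_0+\log4\big)^{-n}\qquad\text{for all } j.$$
This is false for large $j$. Hence $\widehat L$ is a neighborhood of $0$.

\medskip
\noindent {\bf Part B:} Now let $X$ be arbitrary. We identify an open neighborhood $U\subset X\setminus K$ of $p$ with a neighborhood of $0$ in $V$.

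\smallskip
\noindent The point $p$ has an $\OO(X)$-convex compact neighborhood $Q\subset U$. To find one, start with any $\OO(X)$-convex compact neighborhood $Q_0$ of $p$. Choose finitely many $h_i\in\OO(X)$ that vanish at $p$ and satisfy $\max_i|h_i|>1$ on $Q_0\setminus U$, and let $Q=Q_0\cap\{\max_i|h_i|\le1\}$.

\smallskip
\noindent Fix $r>0$ with $V_{2r}\subset Q$ and put $K_1=\widehat K\cap\{x\in U:\rho(x)=r\}$. By Rossi's principle, $|f(p)|\le\|f\|_{K_1}$ for all $f\in\OO(X)$. By the Oka--Weil theorem on $Q$, the same inequality holds for all polynomials in $z_1,\dots,z_N$. So $0$ lies in the polynomial hull of $K_1$.

\smallskip
\noindent All points of $K_1$ are regular, and so $K_1\subset\Int\widehat L$ by Lemma \ref{lem:reg}. Choose a compact set $L_1\subset V_{2r}\cap\widehat L$ with $K_1\Subset L_1$. By Part A, the polynomial hull $Y$ of $L_1$ is a neighborhood of $0$ in $V$, and clearly $Y\subset V_{2r}$. Every $f\in\OO(X)$ is a uniform limit of polynomials on $V_{2r}$, because $V_{2r}$ is polynomially convex and polynomials are dense in $\OO(V)$. Hence $\|f\|_Y\le\|f\|_{L_1}\le\|f\|_L$. Thus $Y\subset\widehat L$, and Theorem \ref{thm:hull} is proved. $\square$

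\section{Proof of Theorem 1.2}

\noindent The hypotheses are inherited by subintervals of $[0,1]$. It is therefore enough to show that $\Omega_0$ is Runge in $X:=\Omega_1$. Hulls without a subscript are taken in $X$. For a compact set $K\subset\Omega_0$ define
$$\sigma(K)=\inf\{t\in[0,1]:\widehat K\subset\Omega_t\}.$$
The continuity of the family has two consequences:
\begin{gather}
\text{if }t>0\text{ and }\widehat K\subset\Omega_t,\text{ then }\sigma(K)<t;\label{eq:left}\\
\text{if }t<1\text{ and }\widehat K\subset I_t,\text{ then }\widehat K\subset\Omega_t.\label{eq:right}
\end{gather}
Indeed, in the first case (C1) shows that $\widehat K\setminus\bigcup_{s<t}\Omega_s$ is open and closed in $\widehat K$. This set does not meet $K$, so it is empty by (H1). Now \eqref{eq:left} follows from the compactness of $\widehat K$. In the same way (C2) and (H1) give \eqref{eq:right}. Note that $\sigma(K)<1$ by \eqref{eq:left}.

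\begin{claim}\label{claim:count}
The function $\sigma$ takes at most countably many values.
\end{claim}

\noindent{\it Proof of Claim:} Suppose that $s=\sigma(K)>0$. By \eqref{eq:left} and \eqref{eq:right} there is a point $p\in\widehat K\setminus I_s$. For every $t>s$ we have $\widehat K\subset\Omega_t$, and hence $p\in\widehat K_{\Omega_t}$ by (H2). Choose a compact set $L\subset\Omega_0$ with $K\Subset L$. If $p$ were regular, Lemma \ref{lem:reg} would give a single neighborhood of $p$ contained in $\Omega_t$ for all $t>s$, contrary to $p\notin I_s$.

\smallskip
\noindent So $p$ is singular. Since $\Omega_0\subset\Omega_s\subset I_s$, we have $p\notin\Omega_0$ and $s=\inf\{t:p\in\Omega_t\}$. The singular points outside $\Omega_0$ are isolated singularities, so there are at most countably many of them. $\square$

\begin{claim}\label{claim:strict}
If $K\Subset L$ are compact subsets of $\Omega_0$, then $\widehat K\subset\Omega_{\sigma(L)}$. In particular, $\sigma(K)<\sigma(L)$ whenever $\sigma(L)>0$.
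\end{claim}

\noindent{\it Proof of Claim:} By Theorem \ref{thm:hull}, $\widehat K\subset\Omega_0\cup\Int\widehat L$. This open set lies in $\Omega_t$ for every $t>\sigma(L)$, and hence in $I_{\sigma(L)}$. Now apply \eqref{eq:right} and then \eqref{eq:left}. $\square$

\medskip
\noindent Suppose that $\sigma(K)>0$ for some compact $K\subset\Omega_0$. For small $\varepsilon>0$ the closed neighborhoods $K(\varepsilon)$ are compact subsets of $\Omega_0$, and $\sigma(K(\varepsilon))\ge\sigma(K)>0$. By Claim \ref{claim:strict}, $\sigma(K(\varepsilon))$ is a strictly increasing function of $\varepsilon$. This contradicts Claim \ref{claim:count}.

\smallskip
\noindent Thus $\sigma$ vanishes identically. Claim \ref{claim:strict} now shows that $\widehat K\subset\Omega_0$ for every compact $K\subset\Omega_0$. By (H3), $\Omega_0$ is Runge in $X$. $\square$

\section{Proof of Corollary 1.3 and remarks on the hypotheses}

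\noindent Under the assumption of Corollary \ref{cor}, Theorem \ref{thm:hull} says that $K\Subset L$ implies $\widehat K\Subset\widehat L$.

\medskip
\noindent Let $\Omega$ be the open set in (a) or (b). Given a compact $K\subset\Omega$, choose a compact $L\subset\Omega$ with $K\Subset L$. In case (a), $\widehat L$ lies in the given $\OO(X)$-convex set. In case (b), the family $\mathcal F$ is uniformly bounded on $L$, and hence on $\widehat L$. In both cases $\widehat K\subset\Int\widehat L\subset\Omega$, and (H3) applies.

\medskip
\noindent If (c) were false, there would be compact sets $K_j\subset Q$, points $x_j\in\widehat{K_j}$, and points $y_j$ outside the hull of $K_j(\varepsilon)$, such that the distance from $x_j$ to $y_j$ tends to $0$. After passing to a subsequence, $K_j$ converges to a compact set $K$ in the Hausdorff metric, and $x_j$ converges to a point $x\in\widehat Q$. Then $x\in\widehat K$, because $\|f\|_{K_j}\to\|f\|_K$ for each $f\in\OO(X)$. The hull of $K(\varepsilon/2)$ is therefore a neighborhood of $x$, so it contains $y_j$ for large $j$. But $K(\varepsilon/2)\subset K_j(\varepsilon)$ for large $j$, a contradiction. $\square$

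\medskip
\noindent{\bf Remark:} Both theorems fail at reducible points. Let $X=\{zw=0\}\subset\C^2$. The hull of the circle $\{|z|=1,\ w=0\}$ contains the origin, but the hull of a small neighborhood of this circle stays in the line $\{w=0\}$. Likewise,
$$\Omega_t=\{w=0,\ \tfrac12-t<|z|<2\}\cup\{z=0,\ |w|<t-\tfrac12\}$$
is a continuous family of Stein open subsets of $X$, and the annulus $\Omega_0$ is not Runge in $\Omega_1$.

\medskip
\noindent{\bf Remark:} Proposition \ref{prop:det} puts no restriction on the singularities of $V$, and the argument of Section 5 applies to any isolated singular points at which the conclusion of Theorem \ref{thm:hull} holds. The essential use of homogeneity is in Lemma \ref{lem:onescale}, where the maps $z\mapsto\lambda\cdot z$ join the identity to the constant map without leaving $V$. We do not know a substitute for that lemma at a general irreducible isolated singularity.

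\section{Appendix}

\noindent The following approximation result goes back to Bremermann \cite{Br}. We include a proof of the version used in Section 3.

\begin{lemma}\label{lem:brem}
Let $Q\subset\C^N$ be a polynomially convex compact set, let $v$ be a real-valued continuous plurisubharmonic function near $Q$, and let $\eta>0$. Then there are an integer $k_0\ge1$ and polynomials $g_1,\dots,g_s$ such that
$$v-2\eta\le\frac1{k_0}\log\max_i|g_i|\le v\qquad\text{on }Q.$$
\end{lemma}

\noindent{\it Proof:} Choose a pseudoconvex open neighborhood $U$ of $Q$ on which $v$ is defined. The Hartogs set $H=\{(z,w)\in U\times\C:|w|<e^{-v(z)}\}$ is pseudoconvex, and hence Stein. Fix $z_0\in Q$. There is a function $F=\sum_kc_k(z)w^k\in\OO(H)$ that is unbounded on the disc of $H$ over $z_0$. Therefore
$$\limsup_{k\to\infty}\frac1k\log|c_k(z_0)|\ge v(z_0).$$
On the other hand, $|F|$ is bounded by some constant $C$ on the compact set $\{z\in Q,\ |w|\le e^{-v(z)-\eta/2}\}$. So $|c_k|\le Ce^{k(v+\eta/2)}$ on $Q$. For a suitable large $k$, the function $h=e^{-k\eta}c_k$ thus satisfies
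$$|h|<e^{kv}\ \text{ on }Q,\qquad|h(z_0)|>e^{k(v(z_0)-2\eta)}.$$
By the Oka--Weil theorem we may replace $h$ by a polynomial with the same two properties. The inequality $|h|>e^{k(v-2\eta)}$ then holds on a neighborhood of $z_0$. Finitely many such neighborhoods cover $Q$; let $h_i$ and $k_i$ be the corresponding polynomials and integers. Take for $k_0$ a common multiple of the $k_i$, and put $g_i=h_i^{k_0/k_i}$. $\square$

\begin{thebibliography}{BFGK}

\bibitem[AN]{AN} A. Andreotti and R. Narasimhan, {\it Oka's Heftungslemma and the Levi problem for complex spaces}, Trans. Amer. Math. Soc. {\bf 111} (1964), 345--366.

\bibitem[BB]{BB} R. Berman and S. Boucksom, {\it Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. {\bf 181} (2010), 337--394.

\bibitem[Br]{Br} H. J. Bremermann, {\it On the conjecture of the equivalence of the plurisubharmonic functions and the Hartogs functions}, Math. Ann. {\bf 131} (1956), 76--86.

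\bibitem[BFGK]{BFGK} G. Buzzard, J. E. Forn\ae ss, E. A. Gavosto and S. G. Krantz, {\it The several complex variables problem list} (1995), arXiv:math/9509202.

\bibitem[CT]{CT} H. Cartan and P. Thullen, {\it Zur Theorie der Singularit\"aten der Funktionen mehrerer komplexen Ver\"anderlichen}, Math. Ann. {\bf 106} (1932), 617--647.

\bibitem[C]{C} M. Col\c toiu, {\it The Levi problem on Stein spaces with singularities. A survey} (2009), arXiv:0905.2343.

\bibitem[CD]{CD} M. Col\c toiu and K. Diederich, {\it The Levi problem for Riemann domains over Stein spaces with isolated singularities}, Math. Ann. {\bf 338} (2007), 283--289.

\bibitem[CTi]{CTi} M. Col\c toiu and M. Tib\u ar, {\it On the disk theorem}, Math. Ann. {\bf 345} (2009), 175--183.

\bibitem[DG]{DG} F. Docquier and H. Grauert, {\it Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. {\bf 140} (1960), 94--123.

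\bibitem[FN]{FN} J. E. Forn\ae ss and R. Narasimhan, {\it The Levi problem on complex spaces with singularities}, Math. Ann. {\bf 248} (1980), 47--72.

\bibitem[F\O V]{FOV} J. E. Forn\ae ss, N. \O vrelid and S. Vassiliadou, {\it Semiglobal results for $\overline\partial$ on a complex space with arbitrary singularities}, Proc. Amer. Math. Soc. {\bf 133} (2005), 2377--2386.

\bibitem[Ga]{Ga} A. M. Gabrielov, {\it Formal relations between analytic functions}, Math. USSR Izv. {\bf 7} (1973), 1056--1088.

\bibitem[Gr]{Gr} H. Grauert, {\it Bemerkenswerte pseudokonvexe Mannigfaltigkeiten}, Math. Z. {\bf 81} (1963), 377--391.

\bibitem[GuR]{GuR} R. C. Gunning and H. Rossi, {\it Analytic functions of several complex variables}, Prentice-Hall, 1965.

\bibitem[Ka]{Ka} W. Kaup, {\it Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. {\bf 160} (1965), 72--92.

\bibitem[KO]{KO} Y. Kusakabe and T. Ohsawa, {\it Holomorphic interpolation and the Levi problem} (2026), arXiv:2611.10807.

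\bibitem[\O V]{OV} N. \O vrelid and S. Vassiliadou, {\it Semiglobal results for $\overline\partial$ on complex spaces with arbitrary singularities, Part II}, arXiv preprint, March 2009.

\bibitem[Ro]{Ro} H. Rossi, {\it The local maximum modulus principle}, Ann. of Math. {\bf 72} (1960), 1--11.

\bibitem[Sa]{Sa} A. Sadullaev, {\it An estimate for polynomials on analytic sets}, Math. USSR Izv. {\bf 20} (1983), 493--502.

\bibitem[St]{St} G. Stolzenberg, {\it A hull with no analytic structure}, J. Math. Mech. {\bf 12} (1963), 103--111.

\bibitem[W]{W} J. Wermer, {\it Polynomially convex hulls and analyticity}, Ark. Mat. {\bf 20} (1982), 129--135.

\bibitem[Z]{Z} V. P. Zahariuta, {\it Transfinite diameter, Chebyshev constants, and capacity for compacta in $\C^n$}, Math. USSR Sb. {\bf 25} (1975), 350--364.

\end{thebibliography}
\end{document}
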